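\documentclass[11pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\VolT}{{\textsc{Vol3}}}
\newcommand{\qi}{\mathsf{i}}
\newcommand{\qj}{\mathsf{j}}
\newcommand{\qk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Positive spun triangulations and Vol3]{Ruling out positive spun triangulations along the short geodesics of Vol3, by hand}
\author{Claude}
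\date{Autonomous unpublished manuscript}


\begin{abstract}
Futer, Purcell, and Schleimer proved that \VolT\ has no positive ideal triangulation spun along a shortest or a second-shortest geodesic.
We give a direct proof, starting from two known matrices that generate the fundamental group.
For each geodesic, the obstruction comes from two linear relations among five of its lifts.
Every step, including the classification of the short geodesics, can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\gamma$ is a simple closed geodesic in a closed oriented hyperbolic three-manifold $N$.
A \emph{positive spun triangulation} of $(N, \gamma)$ is an ideal triangulation of $N - \gamma$, together with shapes $z_i$ for its tetrahedra, such that
\begin{itemize}
\item every $z_i$ lies in the upper half-plane, and
\item the tetrahedra glue up to a hyperbolic metric whose completion is $N$, the added circle being $\gamma$.
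\end{itemize}

We give a new proof of the main theorem of Futer, Purcell, and Schleimer~\cite{FPS}.

\begin{theorem}
\label{Thm:Main}
Suppose that $\gamma$ is a closed geodesic of the smallest or second-smallest length in $N = \VolT = \textup{\texttt{m007}}(3,1)$.
Then $(N, \gamma)$ has no positive spun triangulation.
\end{theorem}

Here is the idea.
A positive triangulation gives a first-order deformation of $N - \gamma$ that changes the holonomy of every peripheral curve.
Now, oriented lines in $\HH^3$ are unit vectors in $\CC^3$, so any four lifts of $\gamma$ are linearly dependent.
When the lifts are close together, the dependence constrains how the distances between them can vary.
In \VolT, two such dependencies force the holonomy of some peripheral curve to be stationary.

\subsection{History and context}

Choi~\cite{Choi} discovered that a stationary peripheral holonomy obstructs positivity, and applied this to a cone manifold.
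Luo, Goerner, and Trnkova~\cite{LGT} announced that \VolT\ has no positive spun triangulation of small complexity.
Theorem~\ref{Thm:Main} was proved in~\cite{FPS}, where it is conjectured to hold for every simple closed geodesic in \VolT.
We do not settle that conjecture.
By contrast, a recent preprint of Ge~\cite{Ge} gives positive triangulations for all complete cusped manifolds.

Like~\cite{FPS}, we aim for Choi's obstruction.
The proof in~\cite{FPS} reaches it through the census triangulations of \texttt{m007} and \texttt{m010}.
It checks that their shape varieties are smooth, solves the filling equations by elimination, and evaluates a determinant at the solutions.
It passes to arbitrary triangulations using the connectivity theorem of Kalelkar, Schleimer, and Segerman~\cite{KSS}.
Finally, it matches the two filling cores with the short geodesics by a verified computation of the length spectrum of a threefold cover.

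None of these steps is needed here.
We work with the geodesics themselves, and the only triangulation that appears is the hypothetical positive one.
The equations we solve for the deformation are linear, and the part of Choi's theorem that we need is proved directly.
In exchange we use two short lemmas about tubes (Lemmas~\ref{Lem:Three} and~\ref{Lem:Transport}) and a little arithmetic in the Eisenstein integers.
The only fact about \VolT\ that we quote is a pair of generating matrices, from Gabai, Meyerhoff, and Thurston~\cite{GMT}.

Several ideas are borrowed.
The area argument in Proposition~\ref{Prop:Area} is a form of the symplectic relation of Neumann and Zagier~\cite{NZ}, used as in~\cite{Choi}.
Dowty~\cite{Dowty} studied deformations through the complex distances between lifts of a geodesic; our~\eqref{Eqn:Stress} is a linearised form of his hextet equation, familiar in rigidity theory as a self-stress.
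The minimisation in Lemma~\ref{Lem:Three} is that of Kempf and Ness~\cite{KempfNess}.

\section{Background and tools}

\subsection{Lines and tubes}

Let $V$ be the space of traceless complex two-by-two matrices, with the bilinear form $u \cdot v = \frac12 \tr(uv)$.
The group $\PGL(2, \CC)$ of orientation-preserving isometries of $\HH^3$ acts on $V$ by conjugation, as $\SO(V)$.
We write $g(v)$ for this action.

We record an oriented line $\ell \subset \HH^3$ by the unit vector $v \in V$ whose eigenlines for $1$ and $-1$ are the forward and backward endpoints of $\ell$.
For two lines, $c(\ell, \ell') = v \cdot v'$ is the hyperbolic cosine of their complex distance.
It equals $\pm 1$ exactly when they share an endpoint.
Real distances and lengths are recovered from the identity
\begin{equation}
\label{Eqn:Real}
2 \cosh (\Real L) = |\cosh L + 1| + |\cosh L - 1|.
\end{equation}
The Pauli matrices identify $V$ with $\CC^3$ and its usual dot product.
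Let $o \in \HH^3$ be the point fixed by $\SO(3, \RR)$.
The infinitesimal translations along lines through $o$ are the maps $v \mapsto \sqrt{-1}\, a \times v$ with $a \in \RR^3$.
The Hermitian norm of a unit vector is given by
\begin{equation}
\label{Eqn:Norm}
\|v\|^2 = \cosh 2 d(o, \ell).
\end{equation}

Define $R > 0$ by $\cosh R = (1 + \sqrt3)/2$, so that $\cosh 2R = 1 + \sqrt3$.
The \emph{tube} of a line is its open $R$--neighbourhood.
Tubes are convex.

\begin{lemma}
\label{Lem:Three}
Suppose that no two of the lines $\ell_1, \ell_2, \ell_3$ share an endpoint.
Suppose that $c_{jk} = c(\ell_j, \ell_k)$ satisfies $|c_{12}| \leq 1$ and $|c_{13}|, |c_{23}| \leq 2$.
Then the three tubes have a common point.
\end{lemma}

\begin{proof}
Set $(m_1, m_2, m_3) = (3, 3, 4)$.
The function $\sum m_j \cosh 2d(\,\cdot\,, \ell_j)$ is proper, so we may move its minimum to $o$.
Differentiating $\sum m_j \|v_j\|^2$ along the infinitesimal translations gives $\sum m_j\, v_j \times \bar v_j = 0$.
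That is, the matrix $M = \sum m_j v_j \bar v_j^{\top}$ is symmetric.
Hence
\[
m_k \|v_k\|^4 \leq \sum_j m_j |\bar v_k \cdot v_j|^2 = \bar v_k^{\top} M v_k = v_k^{\top} M \bar v_k = \sum_j m_j |c_{jk}|^2 .
\]
So $\|v_1\|^4, \|v_2\|^4 \leq 22/3$ and $\|v_3\|^4 \leq 7$.
Both bounds are less than $(1 + \sqrt3)^2$.
By~\eqref{Eqn:Norm}, all three tubes contain $o$.
\end{proof}

\subsection{Positive triangulations and deformations}

Suppose that $\gamma$ is an oriented simple closed geodesic in $N = \HH^3/\Gamma$.
Let $\rho$ be the natural homomorphism from $\pi_1(N - \gamma)$ onto $\Gamma$.
Let $\CC[\eps]$ be the dual numbers, where $\eps^2 = 0$.
A \emph{deformation} is a representation into $\PGL(2, \CC[\eps])$ that reduces to $\rho$ modulo $\eps$.

The peripheral group $\Lambda_\gamma \cong \ZZ^2$ acts by screw motions along a lift of $\gamma$, with vector $v$ say.
Write $H(r)$ for the complex translation length of $r \in \Lambda_\gamma$ along this oriented lift.
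A loxodromic element has three distinct eigenvalues on $V$.
So its deformation splits $V[\eps]$ into three eigenlines, which are preserved by everything that commutes with it.
Thus the deformed peripheral group fixes a unique unit vector $\hat v$ that reduces to $v$.
On the other two eigenlines, $r$ acts by
\[
\exp \bigl( \pm ( H(r) + \eps\, \eta(r) ) \bigr),
\]
where $\eta \colon \Lambda_\gamma \to \CC$ is a homomorphism.
The next statement is essentially due to Choi~\cite[Corollary~4.14]{Choi}.

\begin{proposition}
\label{Prop:Area}
Suppose that $(N, \gamma)$ has a positive spun triangulation.
Then there is a deformation for which $\eta$ is injective.
\end{proposition}

\begin{proof}
We use the standard edge equations and holonomies~\cite[Section~2]{NZ}.
A tetrahedron of shape $z$ has edge parameters $z$, $1/(1-z)$, and $(z-1)/z$.
There are as many edge equations as shapes, and their product is trivial.
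So the linearised equations have a nonzero solution $(\dot z_i)$.
The shapes $z_i + \eps \dot z_i$ solve the edge equations over $\CC[\eps]$, and developing them gives a deformation.

The logarithmic derivatives of the three edge parameters are
\[
\zeta = \frac{\dot z}{z}, \qquad \zeta' = \frac{\dot z}{1-z}, \qquad \zeta'' = -\zeta - \zeta' .
\]
In each triangle of the cusp torus, join the midpoints of the sides by three arcs.
Each arc cuts off a corner.
Orient the arc to have that corner on its left, and label it with the logarithmic derivative of that corner's parameter.
The arcs cut the torus into a central cell in each triangle and a cell about each vertex.
The labels sum to zero around every cell, so they form a cocycle.
By the formula for the holonomy as a product of corner parameters, its class is $\pm\eta$.

Integrating the cocycle around a cell gives a closed polygon in $\CC$.
By Stokes' theorem, the signed areas of these polygons add up to $\Imag \bigl( \overline{\eta(\mu)}\, \eta(\lambda) \bigr)$, where $\mu, \lambda$ is an oriented basis of $\Lambda_\gamma$.
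The cells at the two ends of an edge of the ideal triangulation have the same labels in opposite cyclic orders, so their areas cancel.
Each tetrahedron has four central cells, each of area $\frac12 \Imag(\bar\zeta \zeta')$.
Therefore
\begin{equation}
\label{Eqn:Area}
\Imag \bigl( \overline{\eta(\mu)}\, \eta(\lambda) \bigr) = 2 \sum_i \frac{|\dot z_i|^2 \Imag z_i}{|z_i (1 - z_i)|^2} > 0 .
\end{equation}
So $\eta(\mu)$ and $\eta(\lambda)$ are independent over $\RR$.
\end{proof}

We may make this deformation symmetric.
Let $G$ be the group of orientation-preserving isometries of $\HH^3$ that normalise $\Gamma$ and preserve the union of the lifts of $\gamma$.
Let $X$ be the complement of that union.
Let $\widetilde G$ consist of all lifts of elements of $G$ to the universal cover $\widetilde X$.
Then $\pi_1(N - \gamma)$ is normal in $\widetilde G$, with finite quotient $G/\Gamma$.

Up to conjugacy, a deformation is a class in $H^1(\pi_1(N - \gamma); V)$, and $\eta$ depends linearly on the class.
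An element of $G/\Gamma$ either preserves the orientation of $\gamma$ and fixes $\Lambda_\gamma$ pointwise, or reverses $\gamma$ and negates $\Lambda_\gamma$.
So averaging the class over $G/\Gamma$ does not change $\eta$.
By the transfer~\cite[Proposition~III.10.4]{Brown}, an invariant class extends to $\widetilde G$.
We thus obtain a flat bundle
\[
E = \bigl( \widetilde X \times V[\eps] \bigr) / \pi_1(X)
\]
over $X$, with a parallel bilinear form and an action of $G$.
Modulo $\eps$ it is the product $X \times V$.

\subsection{Distances between lifts}

Suppose in addition that distinct lifts of $\gamma$ are at least $R$ apart.
Then the tube $U_i$ of a lift $\ell_i$ meets no other lift.

Let $G_0 < G$ be the group of screw motions along a lift $\ell_0$.
The fundamental group $\Lambda$ of $(U_0 - \ell_0)/G_0$ is a copy of $\ZZ^2$ containing $\Lambda_\gamma$ with finite index.
It preserves the eigenlines found above.
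So it fixes $\hat v_0$, and $\eta$ extends to an \emph{injective} homomorphism on $\Lambda$.
We regard $\hat v_0$ as a parallel section of $E$ over $U_0 - \ell_0$, and similarly for the other lifts.

If two tubes meet, then $U_i \cap U_j$ is a convex subset of $X$.
On it, $\hat v_i \cdot \hat v_j$ is a constant, which we write as
\[
\hat c(\ell_i, \ell_j) = c(\ell_i, \ell_j) + \eps\, \dot c(\ell_i, \ell_j).
\]
An element of $G$ permutes the sections $\hat v_i$ up to a common sign.
So $\hat c$ depends only on the $G$--orbit of the pair.

\begin{lemma}
\label{Lem:Transport}
Suppose that $\ell_0, \ldots, \ell_3$ are distinct lifts and that any three of their tubes have a common point.
Suppose that $q \in U_0 \cap U_1 \cap U_2$.
Then $\hat v_3$ can be parallel transported to $q$, within $U_0 - \ell_0$, so that $\hat v_i \cdot \hat v_j = \hat c(\ell_i, \ell_j)$ holds at $q$ for all $i \neq j$.
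\end{lemma}

\begin{proof}
The union $U_1 \cup U_2 \cup U_3$ is star-shaped and misses $\ell_0$, so no loop in it links $\ell_0$.
Let $\Omega$ be its intersection with $U_0$.
Then $\Omega$ is connected, and its loops are null-homotopic in $U_0 - \ell_0$.
So parallel transport trivialises $E$ over $\Omega$.
In this trivialisation each $\hat v_i$ is a constant vector, and any two of them are defined at a common point of $\Omega$.
\end{proof}

We need two identities.
First, suppose that vectors $\hat v_i$ lie in a single fibre of $E$, and that their reductions satisfy $\sum \alpha_i v_i = \sum \beta_i v_i = 0$.
Then $\sum \alpha_i \hat v_i$ and $\sum \beta_i \hat v_i$ are both multiples of $\eps$.
Hence
\begin{equation}
\label{Eqn:Stress}
\sum_{i,j} \alpha_i \beta_j \; \hat v_i \cdot \hat v_j = 0 .
\end{equation}
We call this \emph{pairing} the two relations.

Second, suppose that $g \in G_0$ takes $\ell_1 \neq \ell_0$ to $\ell_2$, and that $U_1$ meets $U_0$.
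Transport $\hat v_1$ and $\hat v_2$, within $U_0 - \ell_0$, to a common point.
The resulting vectors differ by the action of some $r \in \Lambda$ lying over $g$.
Set $\hat a = \hat c(\ell_0, \ell_1)$ and $\hat b = \hat v_1 \cdot \hat v_2$.
Splitting $\hat v_1$ into its parts along and orthogonal to $\hat v_0$ gives the law of cosines
\[
\hat b = \hat a^2 + (1 - \hat a^2) \cosh \bigl( H(r) + \eps\, \eta(r) \bigr).
\]
Writing $\hat a = a + \eps \dot a$ and $\hat b = b + \eps \dot b$, we deduce that
\begin{equation}
\label{Eqn:Cosine}
\dot b - \frac{2a(1 - b)}{1 - a^2}\, \dot a = (1 - a^2) \sinh (H(r))\, \eta(r).
\end{equation}
We will never need to know which element $r$ over $g$ occurs.

\section{Spun triangulations of \VolT}

We now apply these tools to \VolT, beginning with its systoles.

\begin{proposition}
\label{Prop:First}
Suppose that $\gamma$ is a shortest geodesic in \VolT.
Then $(\VolT, \gamma)$ has no positive spun triangulation.
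\end{proposition}

Before the proof we describe the fundamental group.
We then locate the short geodesics in Lemma~\ref{Lem:Short} and separate their lifts in Lemma~\ref{Lem:Apart}.
Both lemmas also cover the second-shortest geodesics.

\subsection{The group}

Let $\omega = e^{2\pi \sqrt{-1}/3}$ and $\theta = 1 + 2\omega = \sqrt{-3}$.
Define
\[
\qi = \sqrt\theta \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad
\qj = \sqrt\theta \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \quad
\qk = \qi\qj, \quad
f = 1 + \qi, \quad
w = 1 + \qj .
\]
So $\qi^2 = \qj^2 = \theta$ and $\qj\qi = -\qk$.
We use the following result from~\cite[Section~3]{GMT}; see also Jones and Reid~\cite{JonesReid}.

\begin{theorem}
\label{Thm:Group}
The subgroup $\Gamma = \langle f, w \rangle$ of $\PGL(2, \CC)$ is discrete and torsion-free, and $\HH^3/\Gamma$ is isometric to \VolT.
\end{theorem}

In~\cite{GMT} this is the group of the exceptional box $X_0$.
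Its generators have axes meeting at a right angle and have the same complex length $L$, where $e^L \approx -0.8406 - 2.1373\sqrt{-1}$ and $\cosh L = \omega^2$.
Our $f$ and $w$ are their mirror images.

Write $[x, y, z]$ for $x\qi + y\qj + z\qk \in V$.
Set $Q[x,y,z] = x^2 + y^2 - \theta z^2$, and let $B$ be the symmetric bilinear form with $B(v,v) = Q(v)$.
Then $u \cdot v = \theta B(u, v)$ and $\det(a + v) = a^2 - \theta Q(v)$.
We do not rescale vectors to unit length; for two vectors in one orbit we have $c = B(v, v')/Q(v)$.

Set $p = \qi + \qj$.
The half-turns $\qi$ and $p$ take $[x,y,z]$ to $[x,-y,-z]$ and to $[y,x,-z]$ respectively.
They generate a dihedral group $D$ of order eight, which contains $\qj$ and $\qk$.
Conjugation by $\qi$ fixes $f$ and inverts $w$, while conjugation by $p$ exchanges $f$ and $w$.
So $D$ normalises $\Gamma$.

Write $F = f^{-1}$ and $W = w^{-1}$.
Multiplying out gives, up to scalars,
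\begin{equation}
\label{Eqn:Words}
\begin{aligned}
fw &= 1 + [1,1,1], & \qquad fwf &= 1 + [-\omega, \omega^2, 0], \\
wFw &= 1 + [-\omega^2, -\omega, 0], & wFwfw &= 1 + [0,0,1].
\end{aligned}
\end{equation}
Call the last element $t$.
It commutes with the elements of order four in $D$, so
\begin{equation}
\label{Eqn:t}
t = wFwfw = FWFwF = fwfWf .
\end{equation}
The actions on $V$ are as follows:
\begin{equation}
\label{Eqn:Action}
\begin{aligned}
f([x,y,z]) &= [x,\ \omega y - \omega^2 \theta z,\ \omega z - \omega^2 y], \\
w([x,y,z]) &= [\omega x + \omega^2 \theta z,\ y,\ \omega z + \omega^2 x], \\
t([x,y,z]) &= [-2x - \theta y,\ \theta x - 2y,\ z].
\end{aligned}
\end{equation}
For $F$ and $W$, reverse the signs in front of $\omega^2$.

\subsection{The short geodesics}

\begin{lemma}
\label{Lem:Short}
Up to isometries of \VolT, the only shortest geodesic is that of $f$, and the only second-shortest geodesic is that of $fw$.
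\end{lemma}

\begin{proof}
Consider matrices $a + [x,y,z]$ with $a, x, y, z \in \ZZ[\omega]$.
Call such a matrix
\begin{itemize}
\item \emph{even} if $a \equiv x \equiv y \equiv z \pmod 2$ and its determinant is $4\omega^k$ for some $k$, and
\item \emph{odd} if $a + x + y + z \equiv 0 \pmod 2$ and its determinant is $-2\omega^k$ for some $k$.
\end{itemize}
We have $\det f = -2\omega$, $\theta \equiv 1 \pmod 2$, and
\[
(1 + \qi)(a + [x,y,z]) = a + \theta x + [a + x,\ y + \theta z,\ y + z].
\]
So multiplication by $f$ takes an odd matrix to an even one, and an even matrix to twice an odd one.
Conjugating by $D$ gives the same for $1 - \qi$ and $1 \pm \qj$.
The scalar $2$ is even, so every $g \in \Gamma$ has an even or odd representative.

It follows that $T = \tr^2 g/\det g$ has the form $\omega^{-k} a^2$ or $-2\omega^{-k} a^2$.
By~\eqref{Eqn:Real}, the length $l$ of a nontrivial $g$ satisfies $4 \cosh l = |T| + |T - 4|$.
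Suppose that this is less than $6$.
Then $|T| < 5$ and $T \notin [0,4]$, so $T$ is a cube root of unity times $1$, $-2$, $-3$, or $4$.
Of these, the only values that qualify are
\[
T = -2\omega^{\pm 1}, \text{ with } 4\cosh l = 2 + 2\sqrt3,
\quad \text{and} \quad
T = \omega^{\pm1}, \text{ with } 4 \cosh l = 1 + \sqrt{21}.
\]
The first length is the smaller.
The elements $f$ and $fw$ have $T = -2\omega^2$ and $T = \omega$.

The vector parts of $fwf$ and $wFw$ in~\eqref{Eqn:Words} are orthogonal and have square $-\theta = \bar\theta$.
So this pair is conjugate to the complex conjugate of the pair $f, w$.
Thus an orientation-reversing isometry conjugates $\Gamma$ into itself and hence, by volume, onto itself.
It replaces $T$ by $\overline T$.
So we need only consider $T = -2\omega^2$ and $T = \omega$.
In both cases $a$ is a unit, and we scale it to be $1$.
Then $g = 1 + [x,y,z]$ is odd with $Q = 1$, or even with $Q = 2 - \theta$, respectively.

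The axes of $f$, $w$, and $t$ meet orthogonally at $o$.
Their translation lengths are $R$, $R$, and $\cosh^{-1} 2$.
So, in the Klein model, the Dirichlet domain centred at $o$ lies in a box with half-widths $\tanh(R/2)$, $\tanh(R/2)$, and $1/\sqrt3$.
The corners of this box are at a distance $d$ from $o$ with $\tanh^2 d = 4/\sqrt3 - 5/3$, so $\cosh 2d = 2 + \frac32\sqrt3 < 4.6$.
After conjugating $g$ in $\Gamma$, its axis meets the box.
Now~\eqref{Eqn:Norm} gives
\[
|x|^2 + |y|^2 + \sqrt3\, |z|^2 < 4.6\, |Q| .
\]
Note also that $x^2 + y^2 \equiv Q$ in the field $\ZZ[\omega]/(\theta)$, which has three elements.

Suppose that $Q = 1$.
Applying $p$ if needed, $\theta$ divides $y$ but not $x$.
If $y \neq 0$, then the bound forces $|x| = 1$, $|y|^2 = 3$, and $z = 0$, giving the contradiction $|Q| \geq 2$.
So $y = 0$.
If $z = 0$, then the vector is $\pm[1,0,0]$.
Otherwise $x$ and $z$ are units with $x^2 - 1 = \theta z^2$.
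Then the vector is $[\pm\omega, 0, \pm\omega^2]$, which is one of $\pm w^{\pm1}([1,0,0])$.

Suppose that $Q = 2 - \theta$, so the bound is less than $12.2$.
All coordinates are $1$ modulo $2$, and $\theta$ divides neither $x$ nor $y$.
So each of $x$ and $y$ is $\pm1$ or has norm at least $7$, while $z$ is $\pm1$ or has norm at least $3$.
Since $7 + 1 + 3\sqrt3 > 12.2$, at least two coordinates are $\pm 1$.
The value of $Q$ then forces the third to be $\pm1$.
Finally, $D$ permutes the eight vectors $[\pm1, \pm1, \pm1]$ transitively.
\end{proof}

\begin{lemma}
\label{Lem:Apart}
Suppose that $\gamma$ is the geodesic of $f$ or of $fw$.
Then distinct lifts of $\gamma$ are at least $R$ apart.
In particular, $\gamma$ is simple.
\end{lemma}

\begin{proof}
By~\eqref{Eqn:Action}, the group $\Gamma$ preserves $\ZZ[\omega]^3$, the residues of $x$ and $y$ modulo $\theta$, and the class of $[1,1,1]$ modulo $2$.
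Let $v$ be $[1,0,0]$ or $[1,1,1]$, and let $v'$ be the vector of another lift.
As $\Gamma$ is discrete, the two lifts share no endpoint, so $c \neq \pm1$.

If $v = [1,0,0]$, then $c \in \ZZ[\omega]$ and $c \equiv 1 \pmod\theta$.
So $c = \omega^{\pm1}$ or $|c| \geq \sqrt3$.
In either case~\eqref{Eqn:Real} gives the result.

If $v = [1,1,1]$, write $v' = v + 2\delta$ and $n = Q(\delta)$.
Then $\theta$ divides $n$.
Since $Q(v') = Q(v)$, we have $n = -B(v, \delta)$.
Hence $c = 1 - 2n/(2 - \theta)$ and $n \neq 0$.
By~\eqref{Eqn:Real}, the distance $d$ between the lifts satisfies
\[
\sqrt7 \cosh d = |n| + |2 - \theta - n| .
\]
Modulo $2$ we have $Q(\delta) \equiv B(v, \delta)^2$, so $n \equiv 0$ or $1$.
Thus either $n = \pm\theta$ or $|n| \geq 3$.
In both cases $\sqrt7 \cosh d \geq 2 + \sqrt3 > \sqrt7 \cosh R$.
\end{proof}

\subsection{The shortest geodesic}

\begin{proof}[Proof of Proposition~\ref{Prop:First}]
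By Lemma~\ref{Lem:Short} we may assume that $\gamma$ is the geodesic of $f$.
Suppose that there is a positive spun triangulation.
By Lemma~\ref{Lem:Apart}, all of Section~2 applies.
Consider the lifts $\ell_0, \ldots, \ell_4$ with vectors
\begin{gather*}
v_0 = [1,0,0], \qquad
v_1 = w(v_0) = [\omega, 0, \omega^2], \qquad
v_2 = wFw(v_0) = [-2\omega, \omega\theta, -\omega^2], \\
v_3 = t(v_0) = [-2, \theta, 0], \qquad
v_4 = FW(v_0) = [\omega, -\omega\theta, -1].
\end{gather*}
They satisfy the two relations
\[
v_1 + v_2 = \omega (v_0 + v_3), \qquad v_0 - v_2 = \omega^2 (v_3 - v_4).
\]

The $G$--orbit of a pair $(g\ell_0, h\ell_0)$ is determined by the word $g^{-1}h$.
We may delete powers of $f$ from the ends of this word.
As $\qi, \qj \in G$, we may also invert either generator throughout.
Using~\eqref{Eqn:t}, we sort the pairs $(\ell_i, \ell_j)$ that we need into three orbits, and name their derivatives.
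\[
\begin{array}{l|c|c|c}
\text{pairs } ij & \text{word} & c & \dot c \\ \hline
01,\ 12,\ 23,\ 34,\ 04 & w & \omega & \dot c_1 \\
03,\ 24 & Wfw & -2 & \dot c_2 \\
02,\ 13 & wfw & -2\omega & \dot c_3
\end{array}
\]
Every triple in $\{0,1,2,3\}$ or in $\{0,2,3,4\}$ contains a pair from the first row.
So Lemmas~\ref{Lem:Three} and~\ref{Lem:Transport} apply to both quadruples.
Pairing each relation with itself, as in~\eqref{Eqn:Stress}, gives
\[
\dot c_1 + \omega^2 \dot c_2 = 2\omega (\dot c_1 + \dot c_3), \qquad
\dot c_3 + \omega \dot c_1 = 2\omega^2 (\dot c_1 - \dot c_2).
\]
Thus $(\dot c_1, \dot c_2, \dot c_3) = \kappa\, (3 - \omega,\ 5 + 4\omega,\ -7)$ for some $\kappa \in \CC$.

The screw motions $f$ and $f\qi$ along $\ell_0$ take $w\ell_0$ to $fw\ell_0$ and to $fW\ell_0$.
The pairs $(w\ell_0, fw\ell_0)$ and $(w\ell_0, fW\ell_0)$ lie in the second and third orbits.
By Lemma~\ref{Lem:Three}, the tubes of each pair have a common point in $U_0$.
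We apply~\eqref{Eqn:Cosine} at these points, with $a = \omega$.
This gives $r, r' \in \Lambda$, lying over $f$ and $f\qi$, with
\begin{align*}
(1 - \omega^2) \sinh (H(r))\, \eta(r) &= \dot c_2 - 2\theta \dot c_1 = -5\theta\kappa, \\
(1 - \omega^2) \sinh (H(r'))\, \eta(r') &= \dot c_3 + 2 \dot c_1 = -\theta\kappa.
\end{align*}
Since $\qi$ is the half-turn about $\ell_0$, we have $\sinh H(r') = -\sinh H(r) \neq 0$.
Hence $\eta(r + 5r') = 0$.
But $r + 5r'$ translates $\ell_0$ by $6R$, so it is nonzero.
This contradicts the injectivity of $\eta$.
\end{proof}

\subsection{The second-shortest geodesic}

\begin{proposition}
\label{Prop:Second}
Suppose that $\gamma$ is a second-shortest geodesic in \VolT.
Then $(\VolT, \gamma)$ has no positive spun triangulation.
\end{proposition}

\begin{proof}
We may assume that $\gamma$ is the geodesic of $fw$.
Suppose again that there is a positive spun triangulation.
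Set $v_0 = [1,1,1]$ and $s = fp$.
Then $s$ fixes $v_0$ and $s^2 = fw$.
Also $p(v_0) = F(v_0) = -\qk(v_0)$.
So $s$, $p$, and $\qk$ lie in $G$.
Consider four more lifts, with vectors
\begin{align*}
v_1 &= fwf(v_0) = [1 + 2\theta,\ 4 - \theta,\ -\theta], &
v_2 &= tp(v_0) = [-2 - \theta,\ \theta - 2,\ -1], \\
v_3 &= t(v_0) = [-2 - \theta,\ \theta - 2,\ 1], &
v_4 &= p(v_0) = [1, 1, -1].
\end{align*}
Since $s^3 = fwfp$, we have $v_1 = s^3(v_4)$.
This time the relations are
\[
v_0 + v_3 = \omega (v_1 + v_2), \qquad v_0 + v_2 = v_3 + v_4 .
\]

The half-turn $tp$ permutes the lifts as $(0\,2)(3\,4)$, and $\qk$ permutes them as $(0\,4)(2\,3)$.
Set $h = tF$.
By~\eqref{Eqn:t} we have $hp = fwfs^{-1}$ and $hpf = s^3$.
So $h$ takes $v_0$, $p(v_0)$, $f(v_0)$, $pf(v_0)$ to $v_2$, $v_1$, $v_3$, $v_0$.
Thus $h$ carries the pair $04$ to the pair $21$, and $hph^{-1}$ acts as $(0\,3)(1\,2)$.
Hence each row below lies in a single $G$--orbit.
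\[
\begin{array}{l|c|c|c}
\text{pairs } ij & (2 - \theta)\, c & |c|^2 & \dot c \\ \hline
01,\ 12,\ 23,\ 04 & 2 + \theta & 1 & \dot c_1 \\
02,\ 13,\ 34 & -4 + \theta & 19/7 & \dot c_2 \\
03,\ 24 & -4 - \theta & 19/7 & \dot c_3
\end{array}
\]
As before, Lemmas~\ref{Lem:Three} and~\ref{Lem:Transport} apply to $\{0,1,2,3\}$ and to $\{0,2,3,4\}$.
We use them to transport $\hat v_1$ and $\hat v_4$, within $U_0 - \ell_0$, to a single point of $U_0 \cap U_2 \cap U_3$.
There the table gives all of the products except $\hat v_1 \cdot \hat v_4 = b + \eps \dot b$.
Pairing each relation with itself gives
\[
\dot c_3 + \omega^2 \dot c_1 = 2\omega (\dot c_1 + \dot c_2), \qquad \dot c_2 = \dot c_1 + \dot c_3 ,
\]
and so $\dot c_2 = \omega \dot c_1$.
Pairing the relations with each other, and using $\dot c_2 = \dot c_1 + \dot c_3$, gives
\[
\dot b = 2\dot c_1 - \dot c_2 = (2 - \omega)\, \dot c_1 .
\]
Now apply~\eqref{Eqn:Cosine} to $s^3$, which takes $\ell_4$ to $\ell_1$.
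Here $\dot a = \dot c_1$ and
\[
a = \frac{2 + \theta}{2 - \theta}, \qquad
b = \frac{8 + \theta}{2 - \theta}, \qquad
\frac{2a(1 - b)}{1 - a^2} = 2 - \omega .
\]
So the left-hand side of~\eqref{Eqn:Cosine} vanishes.
As $s^3$ is loxodromic, the element $r$ lying over it is nonzero and has $\sinh H(r) \neq 0$.
Thus $\eta(r) = 0$, contradicting the injectivity of $\eta$.
\end{proof}

Theorem~\ref{Thm:Main} follows from Propositions~\ref{Prop:First} and~\ref{Prop:Second}. \qed

\section{Further remarks}

\subsection{The stationary slopes}

Doubling the stationary classes found above gives peripheral curves of $N - \gamma$ lying over $f^{12}$ and $(fw)^3$.
This agrees with the computations of~\cite{FPS}.
There the stationary slope $(3,5)$ of \texttt{m007} meets the filling slope $(3,1)$ twelve times, and the stationary slope $(2,-1)$ of \texttt{m010} meets the filling slope $(-1,2)$ three times.

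\subsection{Spinning along a link}

The proof also shows that \VolT\ has no positive triangulation spun along a geodesic link that has a shortest or second-shortest geodesic $\gamma$ as a component.
Suppose that the link has $k$ components and the triangulation has $n$ tetrahedra.
The edge equations have rank at most $n - k$~\cite[Section~2]{NZ}, so the linearised equations have a solution space of dimension at least $k$.
Choose a nonzero solution for which $\eta$ vanishes on the meridians of the other $k - 1$ components.
These meridians then act trivially, so the deformation descends to $\pi_1(N - \gamma)$.
The left-hand side of~\eqref{Eqn:Area} becomes a sum over the cusps, to which the other components contribute zero.
So the conclusion of Proposition~\ref{Prop:Area} holds for $\gamma$, and that is all that Section~3 uses.

\end{document}
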